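\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmthree}{Theorem \ref{thm:three}}

\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zeroes}{\mathbf{0}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\IM}{IM_2}
\newcommand{\EQ}{\mathsf{EQ}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\NAND}{\mathsf{NAND}}
\newcommand{\Bor}{\mathsf{OR}}
\newcommand{\Implies}{\mathsf{Implies}}
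\newcommand{\Ising}{\mathsf{Ising}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\nBIS}{\#\mathsf{BIS}}
\newcommand{\nCSP}{\#\mathsf{CSP}}
\newcommand{\nNR}{\#\mathsf{NoRepeatCSP}}
\newcommand{\MC}{\mathrm{maxcut}}
\newcommand{\leAP}{\leq_{\mathrm{AP}}}

\begin{document}

\title{A short proof of the approximation trichotomy for bounded-degree Boolean counting Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galanis, Goldberg and Yang showed that, once the degree bound is large enough, counting the satisfying assignments of a Boolean CSP is either in $\FP$, or equivalent to $\nBIS$ under approximation-preserving reductions, or $\NP$-hard to approximate within an exponential factor. This remains true when constraints may not repeat a variable. We give a short proof of the full theorem. The main step shows that the limits of gadgets over any language of the third kind include one of three fixed binary functions, each of which admits a direct reduction from Max-Cut. The proof needs no classification of symmetric functions and no results on phase transitions.
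\end{abstract}

\section{Introduction}

Many counting problems from combinatorics and statistical physics can be written as \emph{Constraint Satisfaction Problems} (CSPs), and a long line of work seeks to read off their complexity from the constraints that are allowed. This paper treats the Boolean case. An instance $I$ has variables taking values in $\{0,1\}$, and constraints that apply relations from a fixed language $\Gamma$ to tuples of variables. The task is to find the number $Z_I$ of satisfying assignments. We call this problem $\nCSP(\Gamma)$, or $\nCSP_\Delta(\Gamma)$ if no variable may occur more than $\Delta$ times.

Exact counting is well understood. Creignou and Hermann~\cite{CH} proved that $\nCSP(\Gamma)$ is in $\FP$ when all relations in $\Gamma$ are affine and is $\#\mathsf{P}$-complete otherwise. Cai, Lu and Xia~\cite{CLX} obtained the same dichotomy for every $\Delta\geq 3$.

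In approximate counting a third case appears. Dyer, Goldberg and Jerrum~\cite{DGJ} showed that a non-affine language inside the class $\IM$ gives a problem equivalent to $\nBIS$, the problem of counting independent sets in bipartite graphs, whose approximability is still open (see~\cite{LY}). The remaining non-affine languages have no FPRAS unless $\NP=\RP$. Dyer, Goldberg, Jalsenius and Richerby~\cite{DGJR} extended this to all $\Delta\geq 6$, provided that $\Gamma$ contains both \emph{pins}, that is, the unary relations $\{0\}$ and $\{1\}$. Galanis and Goldberg~\cite{GG} did without pins for a single symmetric relation and large $\Delta$. The general case was settled by Galanis, Goldberg and Yang.

\begin{theorem}[\cite{GGY}]\label{thm:intro}
Let $\Gamma$ be a Boolean constraint language and let $\Delta$ be sufficiently large. If all relations in $\Gamma$ are affine, then $\nCSP_\Delta(\Gamma)$ is in $\FP$. If not, but $\Gamma\subseteq\IM$, then it is $\nBIS$-equivalent. In every other case there is $c>1$ such that it is $\NP$-hard to approximate within a factor $c^n$ on $n$-variable instances.
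\end{theorem}

Their full result, Theorem~\ref{thm:main} below, also covers instances in which the variables of each constraint are distinct. This restriction is a real obstacle. For example, take the relation $(x\wedge y)\Rightarrow z$. If constraints do not repeat variables, then every assignment with a single~$1$ is satisfying. So no instance can force two variables to agree, or force a variable to be~$0$.

The proof in~\cite{GGY} shows that every non-affine relation either expresses equality exactly or simulates a hard antiferromagnetic interaction. This is done by induction on the arity, with a long case analysis organised by the symmetrisation of the relation. The argument also relies on the classification of symmetric relations in~\cite{GG}, on the inapproximability theorem of Sly and Sun~\cite{SS}, and on the bounded-degree $\nBIS$-hardness result of~\cite{BoundedBIS}.

We give a proof of the full theorem that uses none of these ingredients. Exact gadgets are needed only for languages in $\IM$, and there they can be written down directly. For all other languages we pass to limits of gadgets at the outset. This reduces the problem to a statement about closed classes of functions (Theorem~\ref{thm:three}), which has a short proof. We quote just two complexity results: the hardness of approximating Max-Cut in cubic graphs, and the $\nBIS$-easiness of $\IM$ without a degree bound. Like~\cite{GGY}, we make no attempt to find the smallest valid degree bound.

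Several of our tools are borrowed. Closed classes are a variant of the functional clones of Bulatov et al.~\cite{BDGJM,BGJRZ}, in which equality is not assumed. Powering, the division into cases according to the available pins, and the two-constraint gadget in Lemma~\ref{lem:nopin} appear for symmetric functions in~\cite{GG}. Lemma~\ref{lem:equality} is a counterpart, with only one pin, of the result of~\cite{DGJR} that a relation either simulates equality or is a conjunction of pins with $\Bor$s or with $\NAND$s. Lemma~\ref{lem:pin} streamlines implementations from~\cite[Lemma~5.30 and Claim~5.31]{CKS} and~\cite[Lemma~19]{DGJ}. Using a variable in place of a constant for self-dual relations is a standard device, see~\cite[Lemma~16]{DGJ}. Applying a relation in many argument orders is the symmetrisation of~\cite{GGY}. Finally, it is classical to deduce hardness of counting from hardness of optimisation~\cite{JS,LV,DFJ}, and our reduction uses the conflict graph of~\cite{FGLSS}.

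\section{Definitions and Statement of Main Result}

All functions in this paper are \emph{pseudo-Boolean}: they map $\{0,1\}^k$ to $\mathbb{R}_{\geq 0}$ for some \emph{arity} $k\geq 1$. We identify a relation $R\subseteq\{0,1\}^k$ with its indicator function. Boldface letters denote tuples, $\overline{\xb}$ is the complement of $\xb$, and $\oplus,\wedge,\vee$ act coordinatewise. We write $[k]=\{1,\ldots,k\}$.

A \emph{Boolean constraint language} $\Gamma$ is a set of relations.\footnote{If $\Gamma$ is infinite, the relations in an instance are taken to be given by their tables. Each hardness proof uses only finitely many relations.} An instance $I$ over $\Gamma$ consists of a finite set of variables and a finite set of constraints $R(v_1,\ldots,v_k)$ with $R\in\Gamma$. Its number of satisfying assignments is $Z_I$, and its \emph{degree} is the largest number of occurrences of a variable. It is \emph{repeat-free} if no constraint mentions a variable twice.

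\begin{definition}
The problem $\nCSP(\Gamma)$ asks for $Z_I$, given an instance $I$ over $\Gamma$. Its restriction to degree at most $\Delta$ is $\nCSP_\Delta(\Gamma)$. For $c>1$, the problem $\nCSP_{\Delta,c}(\Gamma)$ has the same inputs as $\nCSP_\Delta(\Gamma)$ and asks for any $\widehat Z$ with $c^{-n}Z_I\leq\widehat Z\leq c^nZ_I$, where $n$ is the number of variables. Writing $\nNR$ in place of $\nCSP$ restricts the input to repeat-free instances.
\end{definition}

\begin{definition}
A relation is \emph{affine} if it is the solution set of a system of linear equations over $\mathrm{GF}(2)$. It belongs to $\IM$ if it can be defined by a conjunction of predicates of the forms $x_i$, $\neg x_i$ and $x_i\Rightarrow x_j$.
\end{definition}

We write $\mathsf{A}\leAP\mathsf{B}$ if there is an approximation-preserving reduction~\cite{DGGJ} from $\mathsf{A}$ to $\mathsf{B}$. A polynomial-time map between instances that preserves the count is such a reduction. A problem is \emph{$\nBIS$-equivalent} if it has approximation-preserving reductions both to and from $\nBIS$. We can now state the theorem of~\cite{GGY} in full.

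\begin{theorem}\label{thm:main}
Let $\Gamma$ be a Boolean constraint language.
\begin{enumerate}
\item If all relations in $\Gamma$ are affine, then $\nCSP(\Gamma)$ and $\nNR(\Gamma)$ belong to $\FP$.
\item If not, but $\Gamma\subseteq\IM$, then there is $\Delta_0$ such that $\nCSP_\Delta(\Gamma)$ and $\nNR_\Delta(\Gamma)$ are $\nBIS$-equivalent for every $\Delta\geq\Delta_0$.
\item In every other case, there are $\Delta_0$ and $c>1$ such that $\nCSP_{\Delta,c}(\Gamma)$ and $\nNR_{\Delta,c}(\Gamma)$ are $\NP$-hard for every $\Delta\geq\Delta_0$.
\end{enumerate}
\end{theorem}

\section{Overview of the Proof of Theorem~\ref{thm:main}}

We use the pins $\delta_0=\{0\}$ and $\delta_1=\{1\}$, the binary relations
\begin{gather*}
\EQ=\{00,11\},\qquad \XOR=\{01,10\},\\
\Implies=\{00,01,11\},\qquad \NAND=\{00,01,10\},\qquad \Bor=\{01,10,11\},
\end{gather*}
and the function $\Ising=\NAND+\Bor$, which equals $1$ when its arguments agree and $2$ when they differ.

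For Item~2, a non-affine relation in $\IM$ contains an implication between two non-constant coordinates. Imposing the relation for all orderings of those coordinates that are non-constant forces them to be equal. This gives $\EQ$ exactly, and $\Implies$ follows.

For Item~3, we show that $\NAND$, $\Bor$ or $\Ising$ is a limit of rescaled gadgets. Suppose first that a pin is such a limit. We compare a non-affine relation with the subcube spanned by one of its tuples and that tuple's neighbours in the relation. At the nearest point of disagreement we find $\NAND$, $\Bor$ or $\EQ$. With $\EQ$ we may repeat variables, and a short argument in $\mathrm{GF}(2)^3$ then produces $\NAND$ or $\Bor$. If no pin is a limit, then all limits are invariant under complementation. Letting one variable play the role of~$0$ returns us to the first case, and summing over that variable gives $\NAND+\Bor=\Ising$.

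Taking limits costs little. Replacing one of these three functions by a close approximation changes the logarithm of the partition function by a small amount per edge, whereas the gap for Max-Cut is linear in the size of the graph. So one fixed gadget is accurate enough for all inputs, and the degree stays bounded.

\section{Pinning, equality and limits of gadgets}

\subsection{Gadgets and closed classes}

\begin{definition}
A \emph{gadget} over $\Gamma$ is a repeat-free instance $J$ with a list of $k\geq1$ distinct variables, its \emph{terminals}. For $\xb\in\{0,1\}^k$, let $Z_J(\xb)$ be the number of satisfying assignments that give the terminals the values $\xb$. We denote by $\Lim(\Gamma)$ the set of pointwise limits of functions $\lambda Z_J(\cdot)$, where $\lambda>0$ and $J$ is a gadget over $\Gamma$.
\end{definition}

To \emph{attach} $J$ to distinct variables $v_1,\ldots,v_k$ is to add a fresh copy of $J$ whose terminals are $v_1,\ldots,v_k$. This keeps an instance repeat-free. After summing over the new variables, it multiplies the weight of an assignment $\sigma$ by $Z_J(\sigma(v_1),\ldots,\sigma(v_k))$. If a constraint arises twice we keep one copy, which changes no count.

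\begin{definition}
A class $\calK$ of functions is \emph{closed} if it is preserved by (i) permuting arguments and adding dummy arguments, (ii) pointwise products, (iii) summing out an argument of a function of arity at least two, (iv) multiplication by positive constants, and (v) pointwise limits.
\end{definition}

\begin{lemma}\label{lem:closed}
The class $\Lim(\Gamma)$ is closed and contains $\Gamma$.
\end{lemma}

\begin{proof}
Gadgets with one constraint give $\Gamma$. The functions $Z_J(\cdot)$ are preserved by (i)--(iii): reorder the terminals or add an unconstrained one, attach two gadgets to the same terminals, or remove a variable from the list of terminals. These operations are continuous, and rescaling their inputs rescales their output. Hence they also preserve $\Lim(\Gamma)$. Operations (iv) and (v) do so by definition.
\end{proof}

Our main technical result is the following. It is proved in Section~\ref{sec:three}.

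\begin{theorem}\label{thm:three}
If a closed class contains a non-affine relation and a relation outside $\IM$, then it contains $\NAND$, $\Bor$ or $\Ising$.
\end{theorem}

\subsection{Powering, pinning and substitution}

\begin{lemma}\label{lem:tools}
Let $\calK$ be a closed class and let $f\in\calK$ have arity $k$.
\begin{enumerate}
\item\label{it:power} If $f$ is not identically zero, then the set of tuples maximising $f$ is a relation in $\calK$.
\item\label{it:bias} If $\sum_{\xb:x_i=s}f(\xb)>\sum_{\xb:x_i\neq s}f(\xb)$ for some $i\in[k]$ and $s\in\{0,1\}$, then $\delta_s\in\calK$.
\item\label{it:subst} Let $g(y_1,\ldots,y_m)=f(r_1,\ldots,r_k)$, where each $r_i$ is a variable $y_j$ or a constant $s$ with $\delta_s\in\calK$. If no variable is used twice, or if $\EQ\in\calK$, then $g\in\calK$.
\item\label{it:other} If $\delta_0\in\calK$ and $f$ is a non-empty relation with $\zeroes\notin f$, then $\delta_1\in\calK$.
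\end{enumerate}
\end{lemma}

\begin{proof}
For Item~\ref{it:power}, take the limit of $(f/\max f)^n$. For Item~\ref{it:bias}, sum out all arguments but the $i$-th and apply Item~\ref{it:power}. For Item~\ref{it:subst}, replace each constant and each repeated occurrence by a new variable, constrain it by a pin or by $\EQ$, and sum it out. For Item~\ref{it:other}, take a tuple of $f$ with the fewest ones, and substitute $0$ in the positions where it is zero. The resulting relation contains only the all-ones tuple, so Item~\ref{it:bias} applies.
\end{proof}

We refer to Item~\ref{it:power} as \emph{powering} and to Item~\ref{it:subst} as \emph{substitution}.

\section{Results from the literature}

Affine relations are empty or are cosets of linear subspaces. Thus translating a relation by a fixed tuple does not affect whether it is affine, and a relation containing $\zeroes$ is affine exactly when it is closed under $\oplus$. There is a similar well-known description of $\IM$, whose proof we recall.

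\begin{lemma}[see \cite{CKZ}]\label{lem:IM}
A relation is in $\IM$ if and only if it is closed under $\wedge$ and $\vee$.
\end{lemma}

\begin{proof}
Both operations preserve pins and implications. Conversely, let $R$ be closed under both. The empty relation is in $\IM$, so assume $R\neq\emptyset$. Let $\xb$ satisfy every pin and implication that holds throughout $R$. Let $\mb_0$ be the meet of all tuples of $R$. For each $i$ with $x_i=1$, let $\mb_i$ be the meet of the tuples of $R$ with a $1$ in position $i$, of which there is at least one. These meets belong to $R$ and lie below $\xb$, and their join is $\xb$. Hence $\xb\in R$.
\end{proof}

The next lemma holds because pins and implications leave only the downsets of a partial order to be counted, and that problem is $\nBIS$-equivalent~\cite{DGGJ}.

\begin{lemma}[{\cite[Lemma~9]{DGJ}}]\label{lem:BISeasy}
If $\Gamma\subseteq\IM$, then $\nCSP(\Gamma)\leAP\nBIS$.\qed
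\end{lemma}

Write $\MC(G)$ for the largest number of edges in a cut of $G$. Berman and Karpinski proved that approximating this number within ratio $0.997$ is $\NP$-hard for cubic graphs (see also~\cite[Lemma~1]{Jerrum}). Every $n$-vertex cubic graph has a cut with at least $3n/4$ edges, so their result has the following additive form.

\begin{lemma}[\cite{BK}]\label{lem:maxcut}
There is $\gamma>0$ for which it is $\NP$-hard, given an $n$-vertex cubic graph $G$, to compute a number within $\gamma n$ of $\MC(G)$.\qed
\end{lemma}

\section{Non-affine relations and relations outside $\IM$ together yield $\NAND$, $\Bor$ or $\Ising$}\label{sec:three}

\subsection{A preparatory lemma}

\begin{lemma}\label{lem:equality}
If a closed class $\calK$ contains $\delta_0$ and a non-affine relation $R$, then it contains $\EQ$, $\NAND$ or $\Bor$.
\end{lemma}

\begin{proof}
It is enough to find a binary relation in $\calK$ that consists of three tuples or of two complementary tuples. Indeed, up to the order of the arguments these relations are $\NAND$, $\Bor$, $\EQ$, $\Implies$ and $\XOR$, and
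\[
\EQ(x,y)=\Implies(x,y)\,\Implies(y,x)=\sum_z\XOR(x,z)\,\XOR(z,y).
\]

Choose $\ab\in R$, taking $\ab=\zeroes$ if possible. By Lemma~\ref{lem:tools}(\ref{it:other}), $\delta_{a_i}\in\calK$ for every $i$. Let $S$ be the set of positions $i$ such that flipping $a_i$ gives another tuple of $R$, and let
\[
Q=\{\xb\mid x_i=a_i\text{ for all }i\notin S\}.
\]
The relations $R$ and $Q$ agree at Hamming distance at most one from $\ab$. They do not agree everywhere, since $Q$ is affine. Let $\bb$ be a tuple nearest to $\ab$ on which they disagree, and put $D=\{i\mid a_i\neq b_i\}$. Then $|D|\geq2$.

In both relations, substitute $a_i$ for every argument $i\notin D$. Keep the names $R,Q,\ab,\bb$ for the restrictions to $D$, and replace $S$ by $S\cap D$. We still have $R\in\calK$. Now $\bb=\overline{\ab}$, and by the choice of $\bb$ the relations $R$ and $Q$ differ at $\bb$ and nowhere else.

\medskip\noindent\textbf{Case 1: $S=D$.} Then $R=\{0,1\}^D\setminus\{\bb\}$. Summing out all but two arguments gives a binary function that takes the value $2^{|D|-2}$ three times and the value $2^{|D|-2}-1$ once. Powering turns it into a relation with three tuples.

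\medskip\noindent\textbf{Case 2: $S\neq D$.} Then $\bb\notin Q$ and $R=Q\cup\{\bb\}$. For $i\in S$, exactly half of the tuples of $Q$ have $x_i=b_i$, and $\bb$ breaks the tie. So $\delta_{b_i}\in\calK$ by Lemma~\ref{lem:tools}(\ref{it:bias}). Choose $\ell\in D\setminus S$ and $j\in D\setminus\{\ell\}$, and substitute $b_i$ for every argument $i\in S\setminus\{j\}$. Apart from $\bb$, one tuple survives if $j\notin S$, and two survive if $j\in S$. In positions $(j,\ell)$ the surviving tuples read
\[
(b_j,b_\ell),\qquad(a_j,a_\ell),\qquad\text{and, if $j\in S$,}\quad(b_j,a_\ell).
\]
These pairs are distinct, so summing out the other arguments gives a relation of the required form.
\end{proof}

\subsection{The case where a pin is available}

\begin{lemma}\label{lem:pin}
If a closed class $\calK$ contains a pin, a non-affine relation $R$ and a relation $R'\notin\IM$, then it contains $\NAND$ or $\Bor$.
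\end{lemma}

\begin{proof}
The statement is unchanged by exchanging the values $0$ and $1$, so we may assume that $\delta_0\in\calK$. Suppose for contradiction that $\NAND,\Bor\notin\calK$. Lemma~\ref{lem:equality} gives $\EQ\in\calK$, so substitutions may repeat variables.

\medskip\noindent\textbf{Fact 1: if $\delta_1\in\calK$, then $\XOR\in\calK$.} By Lemma~\ref{lem:IM}, there are $\ab,\bb\in R'$ such that $\ab\wedge\bb$ or $\ab\vee\bb$ is not in $R'$. In position $i$ of $R'$, substitute $0$, $x$, $y$ or $1$ according as $(a_i,b_i)$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$. The resulting binary relation contains $10$ and $01$, and omits $00$ or $11$. It is neither $\NAND$ nor $\Bor$, so it is $\XOR$.

\medskip\noindent\textbf{Fact 2: no binary relation in $\calK$ has exactly three tuples.} Otherwise $\Implies\in\calK$. Two of its three tuples end in $1$, so $\delta_1\in\calK$ by Lemma~\ref{lem:tools}(\ref{it:bias}). By Fact~1, $\calK$ then contains $\sum_z\Implies(x,z)\,\XOR(z,y)=\NAND(x,y)$, a contradiction.

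\medskip
We may assume that $\zeroes\in R$. If not, Lemma~\ref{lem:tools}(\ref{it:other}) and Fact~1 give $\XOR\in\calK$. Composing with $\XOR$ complements an argument, so we can replace $R$ by its translate by one of its own tuples.

Since $R$ is not affine, there are $\ab,\bb\in R$ with $\ab\oplus\bb\notin R$. In position $i$ of $R$, substitute $0$, $x_1$, $x_2$ or $x_3$ according as $(a_i,b_i)$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$. We obtain a ternary relation $T\in\calK$ that contains $\zeroes$, $\pb=101$ and $\qb=011$, but not $\pb\oplus\qb=110$.

Let $\ub,\vb$ be distinct non-zero tuples of $T$, at least one of which has odd weight. We claim that $\ub\oplus\vb\in T$. The plane $\{\zeroes,\ub,\vb,\ub\oplus\vb\}$ in $\mathrm{GF}(2)^3$ is not given by $x_1\oplus x_2\oplus x_3=0$, so it is given by an equation $x_i=0$ or $x_i=x_j$. The corresponding substitution restricts $T$ to this plane and yields a binary relation in $\calK$ with at least three tuples. By Fact~2 it has four, which proves the claim.

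If $T$ contained a tuple $\wb$ of odd weight, the claim would put the odd-weight tuples $\wb\oplus\pb$ and $\wb\oplus\qb$ in $T$. A further application would put their sum $\pb\oplus\qb$ in $T$, which is false. Hence $T=\{000,101,011\}$. Summing out the last argument gives $\NAND\in\calK$, a contradiction.
\end{proof}

\subsection{The case of self-dual functions}

A function $f$ is \emph{self-dual} if $f(\xb)=f(\overline{\xb})$ for all $\xb$.

\begin{lemma}\label{lem:nopin}
If a closed class $\calK$ contains a non-affine relation $R$ but no pin, then $\EQ\in\calK$ and all functions in $\calK$ are self-dual.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tools}(\ref{it:bias}), every binary $g\in\calK$ has equal row sums and equal column sums. Therefore
\begin{equation}\label{eq:binary}
g(0,0)=g(1,1)\qquad\text{and}\qquad g(0,1)=g(1,0).
\end{equation}
Being non-affine, $R$ has arity at least two and depends on some argument, say the first. The function $h(x,x')=\sum_{\yb}R(x,\yb)R(x',\yb)$ belongs to $\calK$, and by~\eqref{eq:binary},
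\[
2h(0,0)-2h(0,1)=\sum_{\yb}\big(R(0,\yb)-R(1,\yb)\big)^2>0.
\]
So powering $h$ gives $\EQ$. Now take any $f\in\calK$ and any tuple $\ab$. Substitute $x$ in the positions where $a_i=0$ and $y$ in the others. The result $g(x,y)$ is in $\calK$, so $f(\ab)=g(0,1)=g(1,0)=f(\overline{\ab})$.
\end{proof}

We now deduce the main technical result.

\begin{thmthree}
If a closed class contains a non-affine relation and a relation outside $\IM$, then it contains $\NAND$, $\Bor$ or $\Ising$.
\end{thmthree}

\begin{proof}
Call the class $\calK$. By Lemma~\ref{lem:pin} we may assume that it contains no pin, so Lemma~\ref{lem:nopin} applies. Let
\[
\calK_0=\{f(0,\cdot)\mid f\in\calK\text{ has arity at least two}\}.
\]
This class is closed. Operations (i)--(iv) can be carried out in $\calK$, with the first argument kept in place. For (v), if $f_n(0,\cdot)$ converges then so does $f_n$, because $f_n(1,\xb)=f_n(0,\overline{\xb})$.

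Adding a dummy first argument shows that $\calK\subseteq\calK_0$. Moreover, $\delta_0=\EQ(0,\cdot)\in\calK_0$. Lemma~\ref{lem:pin}, applied to $\calK_0$, gives a ternary $f\in\calK$ such that $f(0,\cdot,\cdot)$ is $\NAND$ or $\Bor$. By self-duality, $f(1,\cdot,\cdot)$ is the other one. Summing out the first argument of $f$ gives $\NAND+\Bor=\Ising$.
\end{proof}

\section{The reductions}

\subsection{$\nBIS$-hardness}

\begin{lemma}\label{lem:BIShard}
If $R\in\IM$ is not affine, then $\nBIS\leAP\nNR_\Delta(\{R\})$ for all sufficiently large $\Delta$.
\end{lemma}

\begin{proof}
Let $k$ be the arity of $R$, and let $F\subseteq[k]$ be the set of coordinates that are not constant on $R$. The meet and the join of all tuples of $R$ belong to $R$. The first is all zeros on $F$, and the second is all ones on $F$.

The relation $R$ is defined by its constant coordinates together with the implications that it satisfies within $F$. If the converse of each such implication also held, then $R$ would be defined by pins and equalities, and would be affine. So there are $i,j\in F$ and $\ab\in R$ such that $x_i\Rightarrow x_j$ holds throughout $R$, while $a_i=0$ and $a_j=1$.

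Let $J_1$ have variables $z_1,\ldots,z_k$, terminals $z_i,z_j$, and the constraint $R(z_{\pi(1)},\ldots,z_{\pi(k)})$ for every permutation $\pi$ of $[k]$ that fixes each coordinate outside $F$. Every ordered pair of distinct variables indexed by $F$ occupies positions $(i,j)$ in some constraint, so these variables must all be equal. Either common value extends to exactly one satisfying assignment. Thus $Z_{J_1}(\cdot)=\EQ$.

Let $J_2$ have the same variables and terminals, and start with the single constraint $R(z_1,\ldots,z_k)$. For each $\ell\in F\setminus\{i,j\}$, attach $J_1$ to $z_\ell,z_i$ if $a_\ell=0$, and to $z_\ell,z_j$ if $a_\ell=1$. The terminal values $00$, $01$ and $11$ each have exactly one extension, coming from the meet, from $\ab$ and from the join, respectively. The value $10$ has none. Thus $Z_{J_2}(\cdot)=\Implies$.

Now let $G$ be a bipartite graph with parts $V_1,V_2$. Its independent sets correspond bijectively to the assignments $\sigma$ satisfying $\sigma(u)\Rightarrow\sigma(v)$ on every edge $uv$ with $u\in V_1$ and $v\in V_2$. The set corresponding to $\sigma$ consists of the ones in $V_1$ and the zeros in $V_2$. Represent a vertex of degree $d$ by $\max\{d,1\}$ variables, joined in a path by copies of $J_1$. For each edge $uv$, attach $J_2$ to a variable representing $u$ and a variable representing $v$, using each variable for at most one edge. The resulting instance $I$ is repeat-free, and $Z_I$ is the number of independent sets of $G$. Each variable lies in at most three of the attached gadgets, so the degree is bounded in terms of $R$ alone.
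\end{proof}

\subsection{NP-hardness}

For a binary function $g$ and a loopless multigraph $H$, with its edges oriented arbitrarily, put
\[
Z_g(H)=\sum_{\sigma:V(H)\to\{0,1\}}\ \prod_{(u,v)\in E(H)}g(\sigma(u),\sigma(v)).
\]
Both $Z_{\NAND}(H)$ and $Z_{\Bor}(H)$ count the independent sets of $H$.

\begin{lemma}\label{lem:encode}
Let $g\in\{\NAND,\Bor,\Ising\}$ and fix an integer $t\geq1$. From an $n$-vertex cubic graph $G$ one can construct in polynomial time a loopless multigraph $H$, with at most $3tn$ vertices and degree at most $6t$, such that
\[
2^{t\,\MC(G)}\leq Z_g(H)\leq2^{t\,\MC(G)+n}.
\]
\end{lemma}

\begin{proof}
For $\sigma:V(G)\to\{0,1\}$, let $\mathrm{cut}(\sigma)$ be the number of edges whose ends receive different values. If $g=\Ising$, replace every edge of $G$ by $t$ parallel edges. Then $Z_g(H)=\sum_\sigma2^{t\,\mathrm{cut}(\sigma)}$.

Otherwise, for each of the $3n$ ordered pairs $(u,v)$ of adjacent vertices of $G$, give $H$ a set of $t$ vertices labelled by the partial assignment $\{u\mapsto0,\,v\mapsto1\}$. Join two vertices of $H$ if their labels give different values to some vertex of $G$. The degree is at most $6t$. A set is independent in $H$ exactly when its labels have a common extension $\sigma$, and each $\sigma$ extends the labels of exactly $t\,\mathrm{cut}(\sigma)$ vertices. Hence
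\[
\max_\sigma2^{t\,\mathrm{cut}(\sigma)}\leq Z_g(H)\leq\sum_\sigma2^{t\,\mathrm{cut}(\sigma)}.
\]
In both cases the lemma follows, since there are $2^n$ assignments $\sigma$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $g\in\{\NAND,\Bor,\Ising\}$ and $0<\epsilon\leq1/2$. If $g'$ is a binary function with $|g'-g|\leq\epsilon$ pointwise, then every loopless multigraph $H$ with $m$ edges satisfies
\[
(1+2\epsilon)^{-m}Z_g(H)\leq Z_{g'}(H)\leq(1+2\epsilon)^mZ_g(H).
\]
\end{lemma}

\begin{proof}
The non-zero values of $g$ are at least $1$, and $g'\geq0$. So $g'\geq(1-\epsilon)g\geq g/(1+2\epsilon)$, which gives the lower bound.

Next, deleting an edge $uv$ from a loopless multigraph at most doubles $Z_g$. For $\Ising$ this is clear, since $\Ising\geq1$. For $\NAND$ and $\Bor$, each new independent set contains both $u$ and $v$, and removing $u$ maps these sets injectively to old independent sets. Expanding the product over the edges now gives
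\[
Z_{g'}(H)\leq Z_{g+\epsilon}(H)=\sum_{A\subseteq E(H)}\epsilon^{|A|}Z_g(H-A)\leq\sum_{A\subseteq E(H)}(2\epsilon)^{|A|}Z_g(H)=(1+2\epsilon)^mZ_g(H).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:NPhard}
If $\Lim(\Gamma)$ contains some $g\in\{\NAND,\Bor,\Ising\}$, then $\nNR_{\Delta_0,c}(\Gamma)$ is $\NP$-hard for some $\Delta_0$ and some $c>1$.
\end{lemma}

\begin{proof}
We first fix the constants. With $\gamma$ from Lemma~\ref{lem:maxcut}, choose an integer $t\geq3/\gamma$, and then $\epsilon\in(0,1/2]$ with $(1+2\epsilon)^{9t^2}\leq2$. Since $g\in\Lim(\Gamma)$, there are a gadget $J$ and a rational $\lambda>0$ such that $g'=\lambda Z_J(\cdot)$ is within $\epsilon$ of $g$. Let $J$ have $w$ variables and degree $d$, and put
\[
\Delta_0=6td,\qquad K=3t+9t^2w,\qquad c=2^{1/K}.
\]

Given an $n$-vertex cubic graph $G$, construct $H$ by Lemma~\ref{lem:encode}. It has $m\leq9t^2n$ edges. Form an instance $I$ by taking the vertices of $H$ as variables and attaching $J$ to the ends of every oriented edge. Then $I$ is repeat-free, has degree at most $\Delta_0$ and at most $Kn$ variables, and satisfies $\lambda^mZ_I=Z_{g'}(H)$.

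Let $\widehat Z$ be an answer to $\nNR_{\Delta_0,c}(\Gamma)$ on input $I$. Then $\lambda^m\widehat Z$ is within a factor $c^{Kn}=2^n$ of $Z_{g'}(H)$. By Lemma~\ref{lem:stable}, the latter is within a factor $2^n$ of $Z_g(H)$. Lemma~\ref{lem:encode} therefore gives
\[
t\,\MC(G)-2n\leq\big\lfloor\log_2(\lambda^m\widehat Z)\big\rfloor\leq t\,\MC(G)+3n.
\]
Dividing by $t$, we obtain $\MC(G)$ with additive error at most $3n/t\leq\gamma n$. This task is $\NP$-hard by Lemma~\ref{lem:maxcut}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We take the three items in turn.
\begin{enumerate}
\item An instance over an affine language is a linear system over $\mathrm{GF}(2)$, whose solutions can be counted by Gaussian elimination~\cite{CH}.

\item Choose a non-affine $R\in\Gamma$. For all sufficiently large $\Delta$,
\[
\nBIS\leAP\nNR_\Delta(\Gamma)\leAP\nCSP_\Delta(\Gamma)\leAP\nBIS.
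\]
The first reduction is Lemma~\ref{lem:BIShard} applied to $R$. The second is an inclusion of instances, and the third follows from Lemma~\ref{lem:BISeasy}.

\item Here $\Gamma$ contains a non-affine relation and a relation outside $\IM$. By Lemma~\ref{lem:closed} and Theorem~\ref{thm:three}, $\Lim(\Gamma)$ contains $\NAND$, $\Bor$ or $\Ising$. Lemma~\ref{lem:NPhard} gives $\Delta_0$ and $c>1$ such that $\nNR_{\Delta_0,c}(\Gamma)$ is $\NP$-hard. For every $\Delta\geq\Delta_0$, this problem is a special case of both $\nNR_{\Delta,c}(\Gamma)$ and $\nCSP_{\Delta,c}(\Gamma)$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
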